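\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\n}{\mathfrak n}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\V}{\mathcal V}
\newcommand{\X}{\mathcal X}
\newcommand{\NN}{\mathcal N}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainresult}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Generalized nilsolitons]{Existence, Moduli and Stability of Generalized Nilsolitons}
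\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we characterize the torsion classes on a nilpotent Lie algebra that contain a generalized nilsoliton, and we prove that these solitons govern the generalized Ricci flow on almost flat manifolds. First, we show that a class contains a soliton if and only if it satisfies an algebraic polystability condition. Then we identify the moduli space of solitons in a class with a double coset space. This space can have positive dimension, so the uniqueness theorem for nilsolitons fails in the presence of torsion. We also show that every two-step nilpotent Lie algebra admits a generalized nilsoliton after adding an abelian factor. Finally, with no symmetry assumption, we prove that the flow starting at an almost flat metric with small torsion is immortal, approaches a locally homogeneous solution faster than any power of $t$, and has generalized nilsolitons as its blow-down limits.
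\end{abstract}
\maketitle

\section{Introduction}

A Riemannian metric $g(t)$ and a closed three-form $H(t)$ solve the generalized Ricci flow if
\begin{equation}\label{eq:GRF}
\frac{\partial g}{\partial t}=-2\Ric_g+\frac12H^2,\qquad
\frac{\partial H}{\partial t}=-dd_g^*H,
\end{equation}
where $H^2(X,Y)=\langle\iota_XH,\iota_YH\rangle$. We refer to \cite{GS21} for the general theory. The flow preserves the cohomology class of $H$, so it is natural to look for canonical geometries in a prescribed class.

For $H=0$, the theory on nilpotent Lie groups is well developed. A nilsoliton is unique up to scaling and automorphisms \cite{La01}, its derivation is positive \cite{He98}, and its existence is equivalent to the closedness of an orbit \cite{Ni11}. Left-invariant Ricci flows converge to nilsolitons after rescaling \cite{La11,Ja11}. Beyond the invariant setting, Guzhvina \cite{Gu08} proved that the Ricci flow on an almost flat manifold is immortal and stays almost flat.

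The flow \eqref{eq:GRF} on nilpotent Lie groups was studied by Paradiso \cite{Pa21} and by Fusi, Lafuente and Stanfield \cite{FLS24}, who introduced the solitons considered here. The same authors later proved that left-invariant solutions subconverge to solitons after rescaling \cite{FLS26}. Chen, Chen and Zhu \cite{CCZa} showed that the torsion of a generalized nilsoliton is harmonic. Consequently \cite[Corollary~4.1]{CCZb}, a \emph{generalized nilsoliton} on a nilpotent Lie algebra $(\n,\mu)$ is an inner product $g$ together with a closed three-form $H$ such that
\begin{equation}\label{eq:soliton}
\Ric_g-\frac14H^2=\lambda\Id+D,\qquad \rho(D)H=2\lambda H,\qquad d_g^*H=0
\end{equation}
for some $\lambda\in\R$ and $D\in\Der(\n)$. Here $\rho$ is the natural action of $\mathfrak{gl}(\n)$ on forms. If $(\mu,H)\neq(0,0)$, then $\lambda<0$ \cite[Proposition~7.7]{FLS24}. Scaling $(g,H)$ and pulling back by $e^{sD}$, we can then arrange $\lambda=-1$ without changing $H$. We call such a soliton \emph{normalized}.

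Existence has so far been studied through examples and obstructions. The paper \cite{CCZb} gives a criterion for diagonal solitons in a nice basis, examples on Lie algebras with no classical nilsoliton, two obstructions, and a complete answer for one filiform family. Other families and solvable extensions are treated in \cite{CCZc,CDJ26,Mu26}. We address three general questions: which classes contain a soliton, how many solitons a class contains, and whether these solitons attract solutions without symmetry.

Our first result answers the existence question. A \emph{pair} $(\n,[H])$ is a real nilpotent Lie algebra with a class $[H]\in H^3(\n)$. It is \emph{nontrivial} unless $\n$ is abelian and $[H]=0$. Its \emph{double} is $\n\oplus\n^*$ with the natural neutral form and the Lie bracket
\begin{equation}\label{eq:double}
[X+\xi,Y+\eta]=[X,Y]-\eta\circ\ad X+\xi\circ\ad Y+H(X,Y,\cdot).
\end{equation}
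In analogy with Poisson--Lie T-duality \cite{KS95}, we call two pairs \emph{dual} if there is an isomorphism of their doubles preserving the neutral forms.

A \emph{filtration} of a pair consists of a basis of $\n$, real weights $d_1,\ldots,d_n$ and a representative $H'\in[H]$ such that
\begin{equation}\label{eq:filtration}
\mu_{ij}^k\neq0\ \Longrightarrow\ d_k\geq d_i+d_j,\qquad
H'_{ijk}\neq0\ \Longrightarrow\ d_i+d_j+d_k\leq2.
\end{equation}
Its \emph{energy} is $\sum_i(d_i-1)^2$, and $e(\n,[H])$ denotes the infimum of the energies of all filtrations. A filtration is a \emph{grading} if equality holds throughout \eqref{eq:filtration}. For any filtration, deleting the components with strict inequality gives a new pair, called a \emph{degeneration}. We say that $(\n,[H])$ is \emph{polystable} if
\begin{enumerate}
\item[(a)] some grading has energy $e(\n,[H])$, and
\item[(b)] every degeneration with the same value of $e$ is dual to $(\n,[H])$.
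\end{enumerate}

\begin{mainresult}\label{thm1}
Let $(\n,[H])$ be a nontrivial pair. There is a generalized nilsoliton on $\n$ with torsion in $[H]$ if and only if $(\n,[H])$ is polystable. Whether or not a soliton exists,
\begin{equation}\label{eq:sup}
e(\n,[H])=\sup_{g,\ H'\in[H]}\
\frac{\bigl(\scal_g-\frac1{12}|H'|^2\bigr)^2}{|\Ric_g-\frac14H'^2|^2+\frac14|d_g^*H'|^2}.
\end{equation}
\end{mainresult}

Like Nikolayevsky's theorem \cite{Ni11}, this is an algebraic criterion and not a list of Lie algebras. An equivalent closed-orbit condition is given in Theorem~\ref{thm:existence}. The spectral obstruction of \cite{CCZb} follows by testing a single filtration (Remark~\ref{rem:obstruction}).

We next describe all solitons in a class.

\begin{mainresult}\label{thm2}
Let $(g,H)$ be a normalized generalized nilsoliton with derivation $D$.
\begin{enumerate}
\item The eigenvalues of $D$ are rational and lie in $(0,2)$. In particular, $\n$ is positively graded.
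\item Let $Z$ be the group of automorphisms of the double that preserve the neutral form and commute with $(D-\Id)\oplus(\Id-D)^t$. Let $Z_g$ and $Z_*$ be the subgroups preserving $g\oplus g^{-1}$ and $\n^*$, respectively. The normalized solitons with torsion in $[H]$, up to automorphisms of $\n$, are in bijection with $Z_g\backslash Z/Z_*$. Their derivations all have the same eigenvalues.
\item If $\n$ has no nonzero $\ad$-invariant bivector of $D$-weight two, then this space is a point.
\end{enumerate}
\end{mainresult}

The next theorem shows two ways in which torsion changes the classical picture.

\begin{mainresult}\label{thm3}
\begin{enumerate}
\item On the sum $\mathfrak h_3\oplus\mathfrak h_3$ of two Heisenberg algebras, a single class contains a one-parameter family of pairwise non-homothetic generalized nilsolitons.
\item Let $\n$ be any two-step nilpotent Lie algebra. Set $V=\n/[\n,\n]$ and $k=\dim\Lambda^2V-\dim[\n,\n]$. There is a class in $H^3(\n\oplus\R^k)$ such that every inner product on $V$ is induced by a normalized generalized nilsoliton on $\n\oplus\R^k$ with torsion in this class.
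\end{enumerate}
\end{mainresult}

By contrast, many two-step Lie algebras admit no classical nilsoliton \cite{LW11}, and an abelian factor does not change this \cite{Ni11,Ja11}.

Our last result concerns the full system \eqref{eq:GRF} on closed manifolds.

\begin{mainresult}\label{thm4}
For every $n$ there are $\varepsilon,\delta>0$ with the following property. Let $(M,g_0)$ be a closed connected Riemannian $n$-manifold and let $H_0$ be a closed three-form such that
\begin{equation}\label{eq:almostflat}
\bigl(|\Rm_{g_0}|+|H_0|^2\bigr)\diam(M,g_0)^2\leq\varepsilon.
\end{equation}
\begin{enumerate}
\item The solution of \eqref{eq:GRF} starting at $(g_0,H_0)$ exists for all $t\geq0$. As $t\to\infty$, it satisfies $|\Rm|+|H|^2=O(t^{-1})$ and $\diam^2=O(t^{1-\delta})$.
\item There are a nilmanifold $\Gamma\backslash N$ finitely covering $M$, a left-invariant solution $(\hat g(t),\hat H(t))$ defined for large $t$, and diffeomorphisms $\varphi_t$ of $\Gamma\backslash N$ isotopic to the identity, such that
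\[
|\hat\nabla^j(\varphi_t^*g-\hat g)|_{\hat g}+|\hat\nabla^j(\varphi_t^*H-\hat H)|_{\hat g}=O(t^{-k})\qquad\text{for all }j,k.
\]
\item Every sequence $t_i\to\infty$ has a subsequence along which the lifts of $(g(t_i),H(t_i))/2t_i$ to the universal cover converge, in the smooth Cheeger--Gromov sense, to a generalized nilsoliton. The double of the limit depends only on the pair $(\n,[\hat H])$. If this pair is polystable, the whole family converges to a soliton on $N$ with torsion in $[\hat H]$.
\end{enumerate}
\end{mainresult}

By the theorems of Malcev and Nomizu, the pair $(\n,[\hat H])$ is determined by $\pi_1(M)$ and $[H_0]$. Thus the double of the limit is a topological invariant. For the trivial pair, the limit is flat $\R^n$. Every class on every nilmanifold contains a nonempty open set of data satisfying \eqref{eq:almostflat}, by Lemma~\ref{lem:contraction}. For pairs that are not polystable, we claim only subsequential convergence.

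The group of changes of basis and $B$-fields used in \cite{FLS24} is not reductive, but it is a parabolic subgroup of $\mathrm O(n,n)$. We apply the theory of Kempf and Ness \cite{Ke78,Ne84} to $\mathrm O(n,n)$ and keep track of the subspace $\n^*$ separately. For Theorem~\ref{thm4}, the positivity in Theorem~\ref{thm2} shows that left-invariant solutions collapse at a uniform rate. As in \cite{Gu08}, we then compare the flow repeatedly with left-invariant solutions.

The paper is organized as follows. Section~\ref{sec:setup} introduces the moment map of the double. Theorems~\ref{thm1}, \ref{thm2} and~\ref{thm3} are proved in Sections~\ref{sec:existence}, \ref{sec:moduli} and~\ref{sec:twostep}. Section~\ref{sec:invariant} treats left-invariant flows, and Section~\ref{sec:almostflat} proves Theorem~\ref{thm4}.

\section{The double, the moment map and conventions}\label{sec:setup}

In this section, we fix the conventions and write the left-invariant flow as a gradient flow on a symmetric space. Closely related descriptions of the generalized Ricci curvature appear in \cite{FLS24,FLS26}.

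Identify $\n$ with $\R^n$, with its standard inner product and basis $e_i$. Norms of tensors on $\n$ are full contractions. Let $\theta$ be the action of $\mathfrak{gl}(n)$ on brackets, so that $\theta(\Id)\mu=-\mu$ and $\rho(\Id)H=-3H$. For a symmetric endomorphism $a$ and a two-form $\alpha$, we have \cite[Section~2]{CCZb}
\begin{equation}\label{eq:basic}
\langle\theta(a)\mu,\mu\rangle=4\tr(a\Ric),\quad
\langle\rho(a)H,H\rangle=-3\tr(aH^2),\quad
\langle d\alpha,H\rangle=3\langle\alpha,d^*H\rangle.
\end{equation}
We write $R=\Ric-\frac14H^2$.

Let $E=\n\oplus\n^*$, and let $G\cong\mathrm O(n,n)$ be the group of the neutral form $\xi(Y)+\eta(X)$, with Lie algebra $\g$. Give $E$ the Euclidean inner product for which the vectors $e_i,e^i$ are orthonormal. Let $K\subset G$ and $\p\subset\g$ consist of the orthogonal and the symmetric elements, respectively. Set $(A,B)=\frac12\tr(AB)$ on $\g$, and $|A|^2=(A,A)$ on $\p$.

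The group $G$ acts on $\V=\Lambda^3E^*$, which carries the exterior inner product. The bracket \eqref{eq:double} is encoded by its \emph{Cartan form} $\Phi=\Phi_{\mu,H}\in\V$:
\[
\Phi(X,Y,Z)=H(X,Y,Z),\qquad \Phi(X,Y,\xi)=\xi([X,Y]),\qquad \Phi(\cdot,\xi,\eta)=0.
\]
We have $|\Phi|^2=\frac12|\mu|^2+\frac16|H|^2=-2(\scal-\frac1{12}|H|^2)$. Two pairs are dual if and only if their Cartan forms lie in the same $G$-orbit.

For $a\in\mathrm{GL}(n)$, set $\tilde a=a\oplus(a^{-1})^t\in G$. For $a\in\mathfrak{gl}(n)$, set $\tilde a=a\oplus(-a^t)\in\g$. For a two-form $b$, define $N_b(X+\xi)=\iota_Xb$. The stabilizer of $\n^*$ in $G$ is $L=\{\tilde ae^{-N_b}\}$, and $G=KL$. Evaluation on three vectors gives
\begin{equation}\label{eq:Laction}
\tilde ae^{-N_b}\cdot\Phi_{\mu,H}=\Phi_{a\cdot\mu,\;a\cdot(H+db)}.
\end{equation}
This is the Cartan form of $(\mu,H+db)$ in an orthonormal basis for $g=\langle a\cdot,a\cdot\rangle$. We identify $(g,b)$ with the point $K\tilde ae^{-N_b}$ of $\X=K\backslash G$. This symmetric space is a Hadamard manifold, and its geodesics are $s\mapsto Ke^{sA}h$ with $A\in\p$ and speed $|A|$.

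Define the moment map $m\colon\V\to\p$ by
\begin{equation}\label{eq:moment}
(m(v),A)=\tfrac12\langle A\cdot v,v\rangle\qquad(A\in\g).
\end{equation}
We call $v\neq0$ \emph{critical} if $m(v)\cdot v=v$. For fixed $v$, the function $f(Kh)=|h\cdot v|^2$ has gradient $4m(h\cdot v)$. Along a geodesic it is a sum of exponentials with nonnegative coefficients. Hence $f$ and $\log f$ are convex, and $|\nabla f|+|\nabla^2f|\leq C(n)f$.

\begin{lemma}\label{lem:moment}
Set $\eta=d^*H$. Then $m(\Phi)=\tilde R-\frac12(N_\eta+N_\eta^*)$. Consequently:
\begin{enumerate}
\item The standard inner product and $H$ form a normalized soliton if and only if $\Phi$ is critical and $m(\Phi)$ preserves $\n^*$. In that case $D=R+\Id$.
\item The left-invariant flow $\dot g=-2R$, $\dot b=-d_g^*(H+db)$ is the negative gradient flow of $f/4$ for $v=\Phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
For symmetric $a$, \eqref{eq:basic} gives
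\[
\tfrac12\langle\tilde a\cdot\Phi,\Phi\rangle=\tfrac14\langle\theta(a)\mu,\mu\rangle+\tfrac1{12}\langle\rho(a)H,H\rangle=\tr(aR).
\]
For $A=N_\alpha+N_\alpha^*$, we have $|A|^2=|\alpha|^2$, and \eqref{eq:Laction} gives $\frac12\langle A\cdot\Phi,\Phi\rangle=-\frac16\langle d\alpha,H\rangle=-\frac12\langle\alpha,\eta\rangle$. These two kinds of elements are orthogonal and span $\p$, which proves the formula.

Thus $m(\Phi)$ preserves $\n^*$ exactly when $\eta=0$. In that case, criticality reads $\theta(R)\mu=\mu$ and $\rho(R)H=H$, which is \eqref{eq:soliton} with $\lambda=-1$. This proves (1).

By $L$-equivariance, it suffices to check (2) at the base point. There the velocity $(\dot g,\dot b)$ corresponds to $\frac12\tilde{\dot g}-\frac12(N_{\dot b}+N_{\dot b}^*)\in\p$, which equals $-m(\Phi)$.
\end{proof}

Let $\NN$ be the union of the $G$-orbits of the Cartan forms of all nontrivial $n$-dimensional pairs. Since $G=KL$, it is a cone which is closed in $\V\setminus\{0\}$. On $\NN$, set
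\[
F(v)=\frac{|v|^4}{4|m(v)|^2},\qquad c(v)=\frac{2|m(v)|^2}{|v|^2}.
\]
For a Cartan form, $F$ is the quotient in \eqref{eq:sup}, and $\frac12|\Phi|^2\leq-\tr R\leq\sqrt n\,|m(\Phi)|$. Hence
\begin{equation}\label{eq:Fbounds}
C(n)^{-1}\leq F\leq n\qquad\text{on }\NN.
\end{equation}
For a critical vector, $c=1$ and $F=|m|^2=\frac12|v|^2$.

Given $v\in\NN$, the negative gradient line of $f/4$ through the base point is $Kh(t)$, where $\dot h=-m(h\cdot v)h$ and $h(0)=\Id$. Put $v(t)=h(t)\cdot v$.

\begin{lemma}\label{lem:flow}
The curve $v(t)$ is defined for all $t\geq0$ and satisfies
\begin{equation}\label{eq:flow}
\frac d{dt}\frac1{|v|^2}=\frac1F,\qquad
\frac d{dt}\log|v|^2=-2c,\qquad
\frac d{dt}\frac1F=-\frac{8\,|m\cdot v-cv|^2}{|v|^4}.
\end{equation}
The limit $v_\infty=\lim_{t\to\infty}\sqrt{2t}\,v(t)$ exists and is critical.
\end{lemma}

\begin{proof}
From $\dot v=-m\cdot v$ and \eqref{eq:moment}, we obtain $\frac d{dt}|v|^2=-4|m|^2$ and $\frac d{dt}|m|^2=-2|m\cdot v|^2$. These give \eqref{eq:flow} and long-time existence.

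The unit vector $v/|v|$ follows the negative gradient flow of the polynomial $|m|^2$ on the unit sphere, in the time $\frac12\int|v|^2dt$. This time tends to infinity by \eqref{eq:Fbounds} and \eqref{eq:flow}. By \L ojasiewicz's theorem, $v/|v|$ converges to a vector satisfying $m\cdot v=cv$. In particular $F(v(t))$ has a limit $F_\infty$, and $t|v|^2\to F_\infty$. Since $c=|v|^2/2F$, the limit of $\sqrt{2t}\,v(t)$ has $c=1$.
\end{proof}

\section{Filtrations and the existence criterion}\label{sec:existence}

In this section, we prove Theorem~\ref{thm1}. Proposition~\ref{prop:energy}, Lemma~\ref{lem:ness} and Proposition~\ref{prop:limit} are versions of results of Kempf \cite{Ke78}, Ness \cite{Ne84} and Chen and Sun \cite{CS14}; see also \cite{BL20,GRS21}. We include proofs in the form needed here.

Let $\beta\in\g$ be diagonalizable over $\R$. Let $U_\beta$ be the unipotent group generated by the positive eigenspaces of $\ad\beta$. Together with the centralizer of $\beta$, it generates a parabolic subgroup $P_\beta$. We use two standard facts. First, $G=KP_\beta$, so $\beta$ is $U_\beta$-conjugate to an element of $\p$. Second, any two parabolic subgroups contain a common maximal split torus. Hence any two such elements $\beta,\beta'$ commute after conjugation by elements of $U_\beta$ and $U_{\beta'}$, respectively.

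We call $\beta$ \emph{admissible} for $v\in\V$ if $v$ is a sum of eigenvectors of $\beta$ with eigenvalues at least one. In that case, let $v_\beta$ be the component of $v$ with eigenvalue one. For $u\in U_\beta$, the operator $u-\Id$ on $\V$ raises eigenvalues. Therefore $u\beta u^{-1}$ is also admissible, and
\begin{equation}\label{eq:component}
v_{u\beta u^{-1}}=u\cdot v_\beta.
\end{equation}
Let $e(v)$ be the infimum of $(\beta,\beta)$ over all admissible $\beta$. It is invariant under $G$ and under scaling.

\begin{lemma}\label{lem:filtrations}
For the Cartan form $\Phi$ of a pair, $e(\Phi)=e(\n,[H])$. Up to the action of $G$, the vectors $\Phi_\beta$ with $\beta$ admissible are exactly the Cartan forms of the degenerations.
\end{lemma}

\begin{proof}
Suppose $a=\diag(d_i-1)$ in some basis of $\n$. Then $\tilde a$ acts on the component $\mu_{ij}^k$ by $d_k-d_i-d_j+1$ and on $H'_{ijk}$ by $3-d_i-d_j-d_k$. Thus \eqref{eq:filtration} says that $\tilde a$ is admissible for $\Phi_{\mu,H'}$, and the energy is $(\tilde a,\tilde a)$. The component with eigenvalue one is the Cartan form of the degeneration. It equals $\lim_{s\to\infty}e^se^{-s\tilde a}\cdot\Phi_{\mu,H'}$, so the degeneration is again a pair.

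Conversely, let $\beta$ be admissible for $\Phi$. Let $\zeta=(-\Id_\n)\oplus\Id_{\n^*}$, so that $U_\zeta=\{e^{N_b}\}$. By \eqref{eq:component} and the second fact above, we may assume that $\beta$ commutes with $e^{N_b}\zeta e^{-N_b}$ for some $b$. Then $e^{-N_b}\beta e^{N_b}$ commutes with $\zeta$, so it has the form $\tilde a$. It is admissible for $e^{-N_b}\cdot\Phi=\Phi_{\mu,H+db}$ and therefore defines a filtration.
\end{proof}

\begin{proposition}\label{prop:energy}
For $v\in\NN$, we have $e(v)=\sup_{h\in G}F(h\cdot v)=F(v_\infty)$. The infimum $e(v)$ is attained. If $\beta$ and $\beta'$ both attain it, then $\beta'$ is $U_\beta$-conjugate to $\beta$.
\end{proposition}

\begin{proof}
If $\beta\in\p$ is admissible for $v$, then
\begin{equation}\label{eq:momentweight}
(m(v),\beta)=\tfrac12\langle\beta\cdot v,v\rangle\geq\tfrac12|v|^2.
\end{equation}
The Cauchy--Schwarz inequality gives $F(v)\leq(\beta,\beta)$. Every admissible element is conjugate to an admissible element of $\p$. Hence $F\leq e(v)$ on $G\cdot v$, and $F_\infty=F(v_\infty)\leq e(v)$.

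Let $x(t)=Kh(t)$ and $\sigma=2F_\infty^{-1/2}$. Since $F$ is nondecreasing along the flow,
\[
\frac d{dt}\log f(x(t))=-2F^{-1/2}|\dot x|\leq-\sigma|\dot x|.
\]
Thus $\log f(x(t))\leq\log|v|^2-\sigma\,d(x(0),x(t))$. By convexity, $\log f\leq\log|v|^2-\sigma s$ at distance $s$ along the segment from $x(0)$ to $x(t)$. Since $f(x(t))\to0$, these segments subconverge to a ray $Ke^{-sA}$ with $|A|=1$. We obtain $|e^{-sA}\cdot v|^2\leq e^{-\sigma s}|v|^2$ for all $s\geq0$. Therefore $\beta=2A/\sigma$ is admissible, and $(\beta,\beta)=F_\infty$. This proves the first two assertions.

Now let $\beta,\beta'$ be minimizers, and replace them by commuting conjugates under $U_\beta$ and $U_{\beta'}$. Their average is admissible, and its norm is smaller unless they are equal. Hence these conjugates coincide. It follows that $U_\beta=U_{\beta'}$, which proves the last assertion.
\end{proof}

If $v$ is critical, then $m(v)$ is admissible and $|m(v)|^2=F(v)\leq e(v)$. Thus $m(v)$ is a minimizer.

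\begin{lemma}\label{lem:ness}
Let $\beta$ be a minimizer for $v\in\NN$ with $\beta\cdot v=v$, and suppose that $h\cdot v$ is critical. Then $h^{-1}m(h\cdot v)h=u^{-1}\beta u$ for some $u\in U_\beta$ with $u\cdot v=v$. If moreover $v$ is critical and $\beta=m(v)$, then
\[
h=ke^Au,\qquad k\in K,\quad A\in\p,\quad[A,\beta]=0,\quad A\cdot v=0.
\]
In particular, $h\cdot v\in K\cdot v$.
\end{lemma}

\begin{proof}
The element $\beta'=h^{-1}m(h\cdot v)h$ is a minimizer for $v$, and $\beta'\cdot v=v$. By Proposition~\ref{prop:energy}, $\beta'=u^{-1}\beta u$ with $u\in U_\beta$. Then \eqref{eq:component} gives $v=u^{-1}\cdot v$.

Now let $\beta=m(v)$ and write $hu^{-1}=ke^A$ with $k\in K$ and $A\in\p$. Then $e^A\beta e^{-A}=m(e^A\cdot v)$ is symmetric. Hence $e^{2A}$ commutes with $\beta$, so $[A,\beta]=0$ and $m(e^A\cdot v)=\beta$. The convex function $s\mapsto|e^{sA}\cdot v|^2$ thus has the same derivative $4(\beta,A)$ at $s=0$ and at $s=1$. Its second derivative at zero, which is $4|A\cdot v|^2$, must vanish.
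\end{proof}

\begin{proposition}\label{prop:limit}
Let $v\in\NN$, and let $w\neq0$ lie in the closure of $\R_{>0}G\cdot v$, with $e(w)=e(v)$. Then $w_\infty\in K\cdot v_\infty$. If $v$ is critical, then $w\in G\cdot v$.
\end{proposition}

\begin{proof}
Suppose first that $w\in G\cdot v$. Since $f$ is convex, the distance between two negative gradient lines is nonincreasing. Hence $w(t)=h_t\cdot v(t)$ with $h_t$ in a compact subset of $G$. It follows that $w_\infty\in G\cdot v_\infty$, and Lemma~\ref{lem:ness} gives $w_\infty\in K\cdot v_\infty$. Scaling $w$ does not change $w_\infty$.

In general, choose $v_j\in\R_{>0}G\cdot v$ with $v_j\to w_\infty$. Along the flow starting at $v_j$, the function $F$ increases from $F(v_j)$ to $e(v)$, and $F(v_j)\to F(w_\infty)=e(v)$. Apply the \L ojasiewicz gradient inequality near the compact level set $\{F=e(v)\}$ of the unit sphere. It shows that the lengths of the projected trajectories tend to zero. Therefore $w_\infty=\lim_j(v_j)_\infty\in K\cdot v_\infty$.

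If $v$ is critical, then $v_\infty=v$, and $G\cdot v$ is a cone because $e^{sm(v)}\cdot v=e^sv$. The orbits of $v$ and $w$ under $\R_{>0}\times G$ now lie in each other's closures. They are locally closed, so they coincide.
\end{proof}

For $\beta\in\p$, let $G_\beta'$ be the connected subgroup with Lie algebra $\g_\beta'=\{A\in\g:[A,\beta]=0,\ (A,\beta)=0\}$. It is closed and compatible with the Cartan decomposition of $G$. We use the real Kempf--Ness and Hilbert--Mumford theorems \cite[Theorem~1.1]{BL20} in the following form. A $G_\beta'$-orbit is closed if and only if it contains a vector $w$ with $m(w)\perp\g_\beta'$. For every $v$ there is $A\in\p\cap\g_\beta'$ such that $\lim_{s\to\infty}e^{-sA}\cdot v$ exists and has a closed orbit.

Given a grading, take its basis as the standard basis and its representative as $H$. We then set $\beta=\tilde a$ with $a=\diag(d_i-1)$, so that $\beta\in\p$ and $\beta\cdot\Phi=\Phi$.

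\begin{theorem}[Theorem~\ref{thm1}]\label{thm:existence}
For a nontrivial pair, \eqref{eq:sup} holds, and the following conditions are equivalent:
\begin{enumerate}
\item There is a generalized nilsoliton with torsion in $[H]$.
\item The pair is polystable.
\item There is a grading for which the orbit $G_\beta'\cdot\Phi$ is closed.
\end{enumerate}
\end{theorem}

\begin{proof}
Equation~\eqref{eq:sup} follows from Lemma~\ref{lem:filtrations}, Proposition~\ref{prop:energy} and $G=KL$.

Assume (1), and take a normalized soliton as the base point. By Lemma~\ref{lem:moment}, $\Phi$ is critical and $D$ defines a grading with $\beta=m(\Phi)$. This gives (3), and also condition (a) because $m(\Phi)$ is a minimizer. The Cartan form of a degeneration lies in the closure of $\R_{>0}G\cdot\Phi$, and it is nonzero if it has the same value of $e$. Hence Proposition~\ref{prop:limit} gives (b).

For the converse implications, we first note the following.

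\smallskip
\noindent($*$) \emph{If $w\neq0$, $\beta\cdot w=w$ and $G_\beta'\cdot w$ is closed, then $G\cdot w$ contains a critical vector with moment map $\beta$.}
\smallskip

Indeed, choose $w'\in G_\beta'\cdot w$ with $m(w')\perp\g_\beta'$. Since $\beta$ is symmetric and $\beta\cdot w'=w'$, we have $\langle[\beta,A]\cdot w',w'\rangle=0$ for all $A\in\g$. Thus $m(w')$ commutes with $\beta$, and so it is a multiple of $\beta$. The multiple is positive by \eqref{eq:momentweight}, and applying a suitable $e^{s\beta}$ makes it one.

Assume (3). By ($*$), the orbit $G\cdot\Phi$ contains a critical vector and $e(\Phi)=(\beta,\beta)$.

Assume (2), and let $\beta$ come from a grading of minimal energy. Choose $A\in\p\cap\g_\beta'$ such that $w=\lim_{s\to\infty}e^{-sA}\cdot\Phi$ has a closed $G'_\beta$-orbit. If $w=0$, then all eigenvalues of $A$ occurring in $\Phi$ are at least some $r>0$. The element $(\beta+sA)/(1+sr)$ is then admissible, and its norm is smaller than that of $\beta$ for small $s>0$. This is impossible, so $w\neq0$. Now $\beta+A$ is admissible and $w=\Phi_{\beta+A}$. By ($*$), $e(w)=(\beta,\beta)=e(\Phi)$. Lemma~\ref{lem:filtrations} and condition (b) give $w\in G\cdot\Phi$.

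Under either assumption, $\beta$ is a minimizer and some $h\cdot\Phi$ is critical. Let $u$ be given by Lemma~\ref{lem:ness}, and write $hu^{-1}=k\ell$ with $k\in K$ and $\ell\in L$. Then $\ell\cdot\Phi$ is critical and $m(\ell\cdot\Phi)=\ell\beta\ell^{-1}$. This endomorphism preserves $\n^*$, because $\ell$ and $\beta$ do. By \eqref{eq:Laction} and Lemma~\ref{lem:moment}, the point $K\ell$ is a soliton with torsion in $[H]$.
\end{proof}

\begin{remark}\label{rem:obstruction}
Let $W$ be an abelian ideal of a normalized soliton, with orthogonal projection $P$. The weights $\frac23$ on $W$ and $0$ on $W^\perp$ define a filtration. For this filtration, \eqref{eq:momentweight} becomes
\[
-3\tr(D^2)+3\tr D+2\tr(PD)-2\dim W\geq0.
\]
Equality forces $P$ to be a derivation, which is impossible if $W=[\n,\n]\neq0$. This recovers \cite[Proposition~6.2]{CCZb} and extends its non-strict form to all abelian ideals.
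\end{remark}

\section{The soliton derivation and the moduli space}\label{sec:moduli}

In this section, we prove Theorem~\ref{thm2}. We begin with an analogue of Heber's positivity theorem \cite{He98}. Section~\ref{sec:invariant} requires it for all critical vectors, and not only for solitons.

\begin{proposition}\label{prop:positive}
If $v\in\NN$ is critical, then the eigenvalues of $\beta=m(v)$ on $E$ lie in $(-1,1)$.
\end{proposition}

\begin{proof}
The form $v$ defines a Lie bracket on $E$ isomorphic to a double. By \eqref{eq:double}, every operator $\ad z$ is nilpotent. It belongs to $\g$, and the Jacobi identity gives $(\ad z)\cdot v=0$. The equation $\beta\cdot v=v$ says that $\beta+\Id$ is a derivation.

The spectrum of $\beta$ is symmetric about zero. It therefore suffices to show that $d>0$ whenever $(\beta+\Id)z=dz$ for a unit vector $z$. Set $A=\ad z$, so that $[\beta,A]=dA$.

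Suppose that $A\neq0$. By \eqref{eq:moment},
\[
d\tr(AA^*)=2(\beta,[A,A^*])=\langle[A,A^*]\cdot v,v\rangle=|A^*\cdot v|^2.
\]
Hence $d\geq0$. If $d=0$, then $A^*$ is a derivation. The operator $[A^*,A]=\ad(A^*z)$ is then symmetric and nilpotent, hence zero. Thus $A$ is normal and nilpotent, contrary to $A\neq0$.

Suppose that $A=0$, that is, $\iota_zv=0$. Let $J$ be the involution exchanging $e_i$ and $e^i$. Then $\p$ consists of the symmetric endomorphisms anticommuting with $J$. If $\Pi$ is the orthogonal projection onto $\R z$, then $\Pi-J\Pi J\in\p$, and
\[
d-1=(\beta,\Pi-J\Pi J)=\tfrac12\bigl(|\iota_{Jz}v|^2-|\iota_zv|^2\bigr)\geq0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Take the given soliton as the base point, with $D$ diagonal. Then $\beta=m(\Phi)=\tilde R$ with $R=D-\Id$.

(1) Proposition~\ref{prop:positive} gives $0<D<2\Id$. Consider the weights of the diagonal torus of $\mathrm{GL}(n)$ on the nonzero components of $\Phi$. These are integer vectors. By \eqref{eq:moment}, the diagonal of $R$ lies in their span, and by criticality it has inner product one with each of them. These rational linear conditions determine $R$, so its eigenvalues are rational.

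(2) The group $Z$ consists of the elements of $G$ that fix $\Phi$ and commute with $\beta$. Moreover, $Z_g=Z\cap K$ and $Z_*=Z\cap L$. For $x=Kh$, put $\beta_x=h^{-1}m(h\cdot\Phi)h$. By Lemma~\ref{lem:moment}, $x$ is a normalized soliton if and only if $\beta_x\cdot\Phi=\Phi$ and $\beta_x$ preserves $\n^*$. By \eqref{eq:Laction}, two points $x,x'$ give data related by an automorphism of $\n$ if and only if $x'=x\ell$ for some $\ell\in L$ fixing $\Phi$. We then call them equivalent.

For $z\in Z$, we have $\beta_{Kz}=\beta$, so $Kz$ is a soliton. Its derivation has the eigenvalues of $D$, since these are determined by $\beta_{Kz}|_{\n^*}$. Conversely, let $x$ be a soliton. Lemma~\ref{lem:ness} gives $x=Ke^Au$, with $e^A\in Z$ and $\beta_x=u^{-1}\beta u$. Thus $\beta$ preserves both $\n^*$ and $u\n^*$, and
\[
u\n^*=e^{-s\beta}ue^{s\beta}\n^*\longrightarrow\n^*\qquad(s\to\infty).
\]
Hence $u\in L$, and $x$ is equivalent to $Ke^A$.

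Finally, suppose that $Kz'=Kz\ell$, where $z,z'\in Z$ and $\ell\in L$ fixes $\Phi$. Then $\beta=\beta_{Kz'}=\ell^{-1}\beta\ell$, so $\ell\in Z_*$ and $z'\in Z_gzZ_*$. Elements of one double coset clearly give equivalent points.

(3) Let $A$ be as above, and let $\pi\colon\n^*\to\n$ be its off-diagonal block, viewed as a bivector. Evaluating $A\cdot\Phi=0$ on $(X,\xi,\eta)$ gives $\eta([X,\pi\xi])=\xi([X,\pi\eta])$. This says that $\pi$ is $\ad$-invariant. Since $[A,\beta]=0$, it has $D$-weight two. By hypothesis $\pi=0$, so $e^A\in L$ and $Ke^A$ is equivalent to the base point.
\end{proof}

\section{Two-step nilpotent Lie algebras}\label{sec:twostep}

In this section, we prove Theorem~\ref{thm3} by direct computation. The first construction is modelled on the $\mathrm O(d,d)$ deformations of Hassan and Sen \cite{HS93}. The second is a T-dual of the nilsoliton on the free two-step nilpotent Lie algebra. We use the formula
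\begin{equation}\label{eq:ricci}
\Ric(X,X)=-\frac12\sum_i|[X,e_i]|^2+\frac14\sum_{i,j}\langle[e_i,e_j],X\rangle^2.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm3}(1)]
Let $a=1/\sqrt2$, and present $\mathfrak h_3\oplus\mathfrak h_3$ by $[e_1,e_2]=aZ_1$ and $[e_3,e_4]=aZ_2$. Denote the dual basis by $e^1,\ldots,e^4,z^1,z^2$. For $0\leq s<1$, let $g_s$ make $e_1,\ldots,e_4$ orthonormal and orthogonal to the center, with $|Z_1|=|Z_2|=1$ and $g_s(Z_1,Z_2)=s$. Then $Z_1^\flat=z^1+sz^2$ and $Z_2^\flat=sz^1+z^2$. Set
\[
H_s=a\bigl(e^{12}\wedge Z_1^\flat-e^{34}\wedge Z_2^\flat\bigr).
\]
Since $d(z^1\wedge z^2)=a(e^{34}\wedge z^1-e^{12}\wedge z^2)$, we have $H_s=H_0-s\,d(z^1\wedge z^2)$. Thus all $H_s$ are closed and cohomologous.

The form $H_s$ is orthogonal to $d(z^1\wedge z^2)$ because $z^2(Z_1)=z^1(Z_2)=0$. The differentials of the other basic two-forms involve only the $e^i$, so they are also orthogonal to $H_s$. Hence $d^*H_s=0$.

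Both $\Ric$ and $H_s^2$ preserve the center and the span of the $e_i$. On this span, $\Ric=-\frac14\Id$ and $\frac14H_s^2=\frac14\Id$. On the center,
\[
\Ric=\tfrac14H_s^2=\tfrac14\bigl(Z_1^\flat\otimes Z_1+Z_2^\flat\otimes Z_2\bigr).
\]
Therefore $D=R+\Id$ equals $\frac12$ on the $e_i$ and $1$ on the center. It is a derivation with $\rho(D)H_s=-2H_s$, so \eqref{eq:soliton} holds. The Ricci eigenvalues are $-\frac14$ and $\frac14(1\pm s)$, so the metrics $g_s$ are pairwise non-homothetic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}(2)]
Identify $V$ with a complement of $[\n,\n]$, and set $q=\dim V$. Let $U$ be the kernel of the bracket $\mu\colon\Lambda^2V\to[\n,\n]$. It has dimension $k$, and we take $U^*$ as the abelian factor. For a projection $P\colon\Lambda^2V\to U$, define $H\in\Lambda^2V^*\otimes U$ by
\[
H(X,Y,\xi)=\xi\bigl(P(X\wedge Y)\bigr)\qquad(X,Y\in V,\ \xi\in U^*).
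\]
This form is closed. The two-forms on $V$ that vanish on $U$ are exactly the forms $dz$ with $z\in[\n,\n]^*$. Hence changing $P$ changes $H$ by a sum of terms $d(z\wedge u)$ with $u\in U$, and $[H]$ is independent of $P$.

Fix any inner product on $V$, and give $\Lambda^2V$ the exterior inner product. Take $P$ orthogonal and set $a^2=2/(2q-1)$. Make $V$, $[\n,\n]$ and $U^*$ mutually orthogonal. On $[\n,\n]$, set $|\mu(w)|=a|w|$ for $w\in U^\perp$. On $U^*$, use $a^{-1}$ times the dual norm.

The only basic two-forms whose differentials have a component in $\Lambda^2V^*\otimes U$ are the $z\wedge u$. These differentials are orthogonal to $H$, because $dz$ vanishes on $U$ and $P$ vanishes on $U^\perp$. Hence $d^*H=0$.

The operator $R$ preserves the three summands. For $X\in V$, \eqref{eq:ricci} gives
\[
R(X,X)=-\frac{a^2}2\sum_i\Bigl(|(\Id-P)(X\wedge e_i)|^2+|P(X\wedge e_i)|^2\Bigr)=-\frac{a^2}2(q-1)|X|^2.
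\]
Similarly, $R=a^2/2$ on $[\n,\n]$ and $R=-a^2/2$ on $U^*$. Thus $D=R+\Id$ acts on $V$, $[\n,\n]$ and $U^*$ by
\[
\frac q{2q-1},\qquad\frac{2q}{2q-1},\qquad\frac{2q-2}{2q-1}.
\]
It is a derivation, and $\rho(D)H=-2H$. This proves \eqref{eq:soliton} with $\lambda=-1$.
\end{proof}

\section{Left-invariant flows}\label{sec:invariant}

In this section, we prove the two facts about left-invariant solutions that are needed for Theorem~\ref{thm4}. Convergence here means convergence of the structure constants in suitable orthonormal bases. In exponential coordinates, this gives smooth Cheeger--Gromov convergence of the simply connected groups.

Subconvergence to solitons is due to \cite{FLS26}. We derive it again in order to identify the limits.

\begin{proposition}\label{prop:invariantlimits}
Let $(g(t),H(t))$ be a left-invariant solution for a nontrivial pair $(\n,[H])$. Along every sequence $t_i\to\infty$, the data $(g(t_i),H(t_i))/2t_i$ subconverge to a normalized soliton whose double depends only on the pair. If the pair is polystable, the whole family converges to a soliton on $\n$ with torsion in $[H]$.
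\end{proposition}

\begin{proof}
Take the initial data as the base point and set $v=\Phi$. Write $h(t)=k(t)\ell(t)$ with $k(t)\in K$ and $\ell(t)\in L$. In an orthonormal basis, the Cartan form of the rescaled data is $\sqrt{2t}\,k(t)^{-1}\cdot v(t)$. Its limit points are the critical Cartan forms $k^{-1}\cdot v_\infty$, where $k$ is a limit point of $k(t)$. By Proposition~\ref{prop:limit}, their $K$-orbit depends only on the pair.

Set $\beta=m(v_\infty)$. By Lemma~\ref{lem:moment}, the first assertion follows once we show that $\beta$ preserves $k\n^*$. Let $P(t)$ be the orthogonal projection onto $k(t)\n^*=h(t)\n^*$, and put $\tau=\frac12\log t$. Since $2t\,m(v(t))\to\beta$,
\[
\frac{dP}{d\tau}=-P^\perp\beta P-P\beta P^\perp+o(1),\qquad
\frac d{d\tau}\tr(P\beta)=-2\|P^\perp\beta P\|_{\mathrm{HS}}^2+o(1).
\]
On the set where $P^\perp\beta P=0$, the function $\tr(P\beta)$ takes finitely many values. For large $\tau$, any other fixed value can be crossed only downwards. Hence $\tr(P\beta)$ converges. Since $dP/d\tau$ is bounded, this forces $P^\perp\beta P\to0$, as required.

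Now let the pair be polystable. Take a normalized soliton as the base point, with $\beta=m(\Phi)$ and derivation $D$. For $x\in\X$, let $x(t)$ be the negative gradient line starting at $x$, and set
\[
S_\tau(x)=x(t)e^{\tau\beta},\qquad\tau=\tfrac12\log(1+2t).
\]
This point represents the pullback of $(g(t),H(t))/(1+2t)$ by the automorphism $e^{\tau D}$. It lifts to a solution of the autonomous equation $dh/d\tau=-m(h\cdot\Phi)h+h\beta$. Thus $S_\tau$ is a semiflow. It does not increase distances and it fixes the base point, so its trajectories are bounded.

By Lemmas~\ref{lem:flow} and~\ref{lem:ness}, every limit point of a trajectory has the form $Ke^Au$. Moreover,
\[
S_\tau(Ke^Au)=Ke^Ae^{-\tau\beta}ue^{\tau\beta}\longrightarrow Ke^A.
\]
The limit set is closed and invariant, so it contains the fixed point $Ke^A$. The distance to a fixed point is nonincreasing, so the trajectory converges to $Ke^A$. This point is a soliton by the proof of Theorem~\ref{thm2}(2).
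\end{proof}

The next estimate is uniform over all Lie algebras and all initial data.

\begin{lemma}\label{lem:contraction}
There are $\delta,C_0>0$, depending only on $n$, with the following property. Every left-invariant solution on an $n$-dimensional nilpotent Lie group whose Cartan form satisfies $|v(1)|^2\leq4n$ obeys
\[
|v(t)|^2\leq\frac n{t-1},\qquad g(t)\leq C_0\,t^{1-\delta}g(1)\qquad(t>1).
\]
\end{lemma}

\begin{proof}
We may assume $v\neq0$. The first estimate follows from \eqref{eq:Fbounds} and \eqref{eq:flow}.

Let $\|\cdot\|$ be the operator norm. The unit vectors in $\NN$ form a compact set. By Proposition~\ref{prop:positive}, there is $\delta\in(0,\frac12)$ such that $\|m\|\leq(1-2\delta)c$ whenever $m\cdot v=cv$. Compactness and homogeneity then give
\[
\|m\|\leq(1-\delta)c+C\frac{|m\cdot v-cv|^2}{|v|^4}\qquad\text{on }\NN.
\]
By \eqref{eq:Fbounds} and \eqref{eq:flow}, the integral of the last term along any trajectory is at most a constant depending on $n$. Since $R$ is a diagonal block of $m$, we have $\dot g\leq2\|m\|g$. Integrating and using \eqref{eq:flow} again, we obtain
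\[
g(t)\leq C\left(\frac{|v(1)|^2}{|v(t)|^2}\right)^{1-\delta}g(1).
\]
Finally, $|v(t)|^{-2}\leq|v(1)|^{-2}+C(t-1)$ by \eqref{eq:Fbounds}, so the ratio is at most $Ct$.
\end{proof}

\section{Almost flat manifolds}\label{sec:almostflat}

In this section, we prove Theorem~\ref{thm4}. We show that a solution which is close to a left-invariant one on a sufficiently collapsed nilmanifold becomes more collapsed, and closer to a left-invariant one, after a fixed rescaled time.

On a nilmanifold $\Gamma\backslash N$, call a tensor \emph{invariant} if it lifts to a left-invariant tensor. For any tensor $u$, let $\bar u$ be the invariant tensor obtained by averaging its components in an invariant frame $X_1,\ldots,X_n$ against Haar measure. Every function $X_i\psi$ has mean zero. Hence averaging commutes with $d$, and with $d^*$ for an invariant metric.

If the frame is orthonormal for an invariant metric of diameter at most $\vartheta$, then $\sup|\psi-\bar\psi|\leq\vartheta\sup|X\psi|$. Since derivatives have mean zero, iteration gives
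\begin{equation}\label{eq:oscillation}
\sup|X^j(\psi-\bar\psi)|\leq C(n,j,k)\,\vartheta^k\sup|X^{j+k}\psi|\qquad(j\geq0,\ k\geq1).
\end{equation}

Fix an invariant closed three-form $H_*$ and write $H=H_*+db$. Define $W=g^{ij}\nabla^g_{X_i}X_j$ and $\xi(X_k)=g^{ij}X_i(b_{jk})$. We use the DeTurck system
\begin{equation}\label{eq:deturck}
\frac{\partial g}{\partial t}=-2\Ric_g+\frac12H^2+\mathcal L_Wg,\qquad
\frac{\partial b}{\partial t}=-d_g^*H+\iota_WH+d\xi.
\end{equation}
Pulling back by the flow of $-W$ turns $(g,H)$ into a solution of \eqref{eq:GRF}. For invariant data, $\xi=0$, and $W=0$ by unimodularity. So \eqref{eq:deturck} reduces to the flow of Lemma~\ref{lem:moment}.

The gauge terms cancel all second-order terms except the Laplacian. Thus the components $u=(g_{ij},b_{ij})$ satisfy
\begin{equation}\label{eq:system}
\Box u:=\partial_tu-g^{ij}X_iX_ju=Q(u;Xu,\Phi).
\end{equation}
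Here $\Phi$ consists of the constant components of $(\mu,H_*)$. The term $Q$ is quadratic in $(Xu,\Phi)$, with coefficients that are universal smooth functions of $u$. The system is unchanged by a change of invariant frame and by parabolic rescaling. It is also unchanged if $(H_*,b)$ is replaced by $(H_*+db_0,b-b_0)$ for a fixed invariant two-form $b_0$.

To \emph{normalize at time $t$}, we rescale so that $t$ becomes $1$, absorb $\bar b(1)$ into $H_*$, and choose a $\bar g(1)$-orthonormal frame. We say that a solution is \emph{$(\kappa,\vartheta)$-collapsed at time $t$} if, after this normalization,
\[
|\Phi|^2\leq4n,\qquad\sup|u(1)-\bar u(1)|\leq\kappa,\qquad\diam\bar g(1)\leq\vartheta.
\]

\begin{lemma}\label{lem:step}
There are $T\geq2$ and $\kappa,\vartheta_0>0$, depending only on $n$, with the following property. Let smooth data be normalized and $(\kappa,\vartheta)$-collapsed at time $1$, with $\vartheta\leq\vartheta_0$. Then the solution of \eqref{eq:deturck} exists on $[1,2T]$ and is $(\kappa,\vartheta/2)$-collapsed at time $T$. Its values lie in a compact subset of $\X$ depending only on $n$, and
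\begin{equation}\label{eq:decay}
|X^j(u-\bar u)|\leq C(n,j,k)\,\vartheta^k\qquad\text{on }[2,2T],\text{ for all }j,k.
\end{equation}
\end{lemma}

\begin{proof}
Choose $T\geq2$ with $C_0T^{1-\delta}\leq T/8$. Below, $c_1$ and $C$ denote positive constants depending only on $n$. Let $\hat u$ be the invariant solution with $\hat u(1)=\bar u(1)$. Its speed in $\X$ is at most $C$, so it stays in a fixed compact set on $[1,2T]$.

Set $y=|u-\hat u|^2$. As long as $y$ is below a small fixed constant, \eqref{eq:system} is uniformly parabolic, and $|\Box(u-\hat u)|\leq C(|Xu|^2+|Xu|+\sqrt y)$. Differentiating \eqref{eq:system} gives $|\Box Xu|\leq C(1+|Xu|)|X^2u|+C(|Xu|^3+|Xu|)$. After decreasing the bound on $y$, we obtain
\[
\Box y\leq-c_1|Xu|^2+Cy,\qquad
\Box|Xu|^2\leq-c_1|X^2u|^2+C(|Xu|^4+1).
\]
If $\kappa$ is small, the maximum principle gives $y\leq C\kappa^2$ for as long as the solution exists in $[1,2T]$.

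We next use a Bernstein argument, as in \cite{Si02}. For $Y=(a+y)|Xu|^2$ with $a>0$,
\[
\Box Y\leq(a+y)\bigl(-c_1|X^2u|^2+C|Xu|^4+C\bigr)-c_1|Xu|^4+Cy|Xu|^2+C\sqrt y\,|Xu|^2|X^2u|.
\]
The last term is at most $ac_1|X^2u|^2+Ca^{-1}y|Xu|^4$. Choosing first $a$ and then $\kappa$ small, we obtain $\Box Y\leq-C^{-1}Y^2+C$. Hence $|Xu|^2\leq C/(t-1)$.

Since $|\mu|\leq C$, the fields $X_i$ have uniformly controlled coefficients in exponential coordinates on unit balls of $N$. For $t>1$, each component of \eqref{eq:system} is now a uniformly parabolic scalar equation with bounded right-hand side. Interior H\"older, $L^p$ and Schauder estimates bound all derivatives of $u$. So the solution exists on $[1,2T]$, and $|X^ju|\leq C(n,j)$ on $[2,2T]$. Then \eqref{eq:oscillation} gives \eqref{eq:decay}.

Finally, $|\bar u(T)-\hat u(T)|\leq C\kappa$. For small $\kappa$, Lemma~\ref{lem:contraction} yields
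\[
\bar g(T)\leq2\hat g(T)\leq\frac T4\,\bar g(1),\qquad Tf(\bar u(T))\leq2Tf(\hat u(T))\leq4n.
\]
These are the diameter and Cartan form conditions at time $T$. After normalizing at time $T$, \eqref{eq:decay} gives $\sup|u-\bar u|\leq C\vartheta_0$. This is at most $\kappa$ if $\vartheta_0$ is small.
\end{proof}

To start the iteration, we use the almost flat manifold theorem of Gromov and Ruh \cite{Gr78,Ru82}, together with the invariant metrics of Cheeger, Fukaya and Gromov \cite{CFG92}. We need the following statement. Given $n$ and $\kappa'>0$, there are $\vartheta_1,C>0$ such that every closed $n$-manifold $(M,g)$ with $|\Rm|\leq1$ and diameter at most $\vartheta_1$ is covered, with degree at most $C$, by a nilmanifold carrying an invariant metric $g'$ with
\begin{equation}\label{eq:CFG}
e^{-\kappa'}g\leq g'\leq e^{\kappa'}g,\qquad|\Rm_{g'}|\leq C.
\end{equation}

\begin{lemma}\label{lem:start}
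If $\varepsilon=\varepsilon(n)$ is small and \eqref{eq:almostflat} holds, then $H_0=\bar H_0+db$ on a nilmanifold finitely covering $M$. After a rescaling, the data $(g_0,b)$ with $H_*=\bar H_0$ are $(\kappa,\vartheta_0)$-collapsed at time $1$.
\end{lemma}

\begin{proof}
Rescale so that $\diam(M,g_0)^2=\varepsilon$. Then $|\Rm|+|H_0|^2\leq1$. Apply \eqref{eq:CFG} with $\kappa'$ so small that $|g_0-\bar g_0|_{\bar g_0}\leq\kappa/2$. The diameter $\vartheta$ of $g'$ is at most $C\sqrt\varepsilon$. Moreover, $|\mu|_{g'}^2=-4\scal_{g'}\leq C$ and $|\bar H_0|_{g'}\leq C$.

Let $\|\cdot\|_2$ be the mean-square norm for $g'$. The Weitzenb\"ock formula and the Poincar\'e inequality show that every form $\omega$ with $\bar\omega=0$ satisfies
\[
\|d\omega\|_2^2+\|d^*\omega\|_2^2\geq C^{-1}\|X\omega\|_2^2-C\|\omega\|_2^2\geq\bigl(C^{-2}\vartheta^{-2}-C\bigr)\|\omega\|_2^2.
\]
For small $\vartheta$, the operator $dd^*+d^*d$ is therefore invertible on such forms. Set $b=d^*(dd^*+d^*d)^{-1}(H_0-\bar H_0)$. Then $db=H_0-\bar H_0$, $d^*b=0$, $\bar b=0$ and $\|b\|_2\leq C\vartheta$.

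A unit ball in $N$ is covered by disjoint fundamental domains contained in the concentric ball of radius two. Hence the $L^2$ norm of $b$ on it is also at most $C\vartheta$. Since $|db|\leq C$, elliptic $L^p$ estimates bound $b$ in $C^{1/2}$. By interpolation, $\sup|b|\to0$ as $\varepsilon\to0$.

Finally, multiply $(g_0,b,\bar H_0)$ by a constant depending only on $n$, so that $|\Phi|^2\leq4n$. The other two conditions then hold for small $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm4}]
Rescaling and shifting time do not affect the conclusions, so we start from Lemma~\ref{lem:start}. By Lemma~\ref{lem:step} and induction, the solution of \eqref{eq:deturck} exists on $[1,\infty)$ and is $(\kappa,2^{-i}\vartheta_0)$-collapsed at time $T^i$. By uniqueness \cite[Theorem~5.6]{GS21}, it agrees up to an isotopy $\varphi_t$ with the lift of the flow on $M$. Hence the flow on $M$ is immortal.

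The intervals $[2T^i,2T^{i+1}]$ cover $[2,\infty)$, and on the $i$th one $2^{-i}$ is comparable to a fixed negative power of $t$. Thus \eqref{eq:decay} shows that $u-\bar u$ and all its derivatives, measured with $\bar g(t)$, are $O(t^{-k})$ for every $k$. Averaging \eqref{eq:system}, we find that the path $x(t)=\bar u(t)$ in $\X$ satisfies
\[
r(t):=\bigl|\dot x+\tfrac14\nabla f(x)\bigr|=O(t^{-k})\quad\text{for every }k,\qquad f(x(t))\leq\frac Ct.
\]

We now find an exact gradient line asymptotic to $x(t)$. Let $x_i(t)$ be the negative gradient line of $f/4$ with $x_i(i)=x(i)$, followed backwards in time, and set $d_i=d(x,x_i)$. On the unit ball about $x(t)$, we have $|\nabla^2f|\leq Cf\leq C/t$. As long as $d_i\leq1$, the first variation formula gives $|\dot d_i|\leq Ct^{-1}d_i+r$. By Gronwall's inequality,
\[
d_i(s)\leq\int_s^\infty\Bigl(\frac ts\Bigr)^Cr(t)\,dt=O(s^{-k})\qquad(s\leq i),
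\]
uniformly in $i$. Hence there is $s_0$ such that every $x_i$ is defined and satisfies this estimate on $[s_0,i]$. A subsequence converges to a gradient line $\hat x=(\hat g,\hat b)$ on $[s_0,\infty)$ with $d(x(t),\hat x(t))=O(t^{-k})$ for every $k$.

Set $\hat H=H_*+d\hat b$. The estimates for $u-\bar u$ and for $d(x,\hat x)$ prove (2). The bounds in (1) follow from (2) and Lemma~\ref{lem:contraction}. By (2), the rescaled solution has the same limits on the universal cover as the rescaled invariant solution. If the pair is trivial, the invariant solution is flat. Otherwise, (3) follows from Proposition~\ref{prop:invariantlimits}.
\end{proof}

\begin{remark}
Lemma~\ref{lem:step} requires no bound on the derivatives of the initial data. Thus the conclusions of Theorem~\ref{thm4} hold for all smooth $(g,b)$ in a $C^0$-neighborhood, of size depending only on $n$, of any sufficiently collapsed invariant data.
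\end{remark}

\end{document}
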